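# Spin correlations in jets beyond single-logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collinear spin correlations in QCD jets are currently known to single-logarithmic accuracy, both in parton showers and in resummation. We go one logarithmic order further for the $\cos2\Delta\psi$ modulation of the three-point energy correlator. This requires two-loop coefficients for producing a linearly polarised gluon in a quark or gluon jet, and for analysing its polarisation. We derive them analytically, with full colour and flavour dependence, and find that they are rational. For three light flavours the single-logarithmic modulation vanishes identically, and we obtain the first non-zero term. The result provides a reference for spin correlations in next-generation parton showers.

## 1 Introduction

A gluon radiated inside a jet is linearly polarised, and its polarisation affects the plane in which it later branches. The resulting azimuthal correlations have now been measured at the LHC [1]. Parton showers describe them with the Collins–Knowles algorithm [2], which has been adapted to dipole showers [3,4].

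Karlberg, Salam, Scyboz and Verheyen [4] tested that algorithm against a numerical resummation of the single-logarithmic (SL) terms $\alpha_s^nL^n$. One of their observables was the three-point energy correlator (EEEC), resummed at the same accuracy by Chen, Moult and Zhu [5]. Later work added soft wide-angle gluons [6] and quark masses [7]. The latest showers reach NNLL accuracy for event shapes, but their spin correlations remain SL [8]. On the analytic side, the polarised gluon jet function is available only at its first order, which limits the resummation in Ref. [9]. The collinear EEEC is known at NLO in $\mathcal N=4$ super Yang–Mills theory [10], where it has no leading-power modulation.

Here we resum the spin-dependent part of the EEEC in massless QCD through the next-to-single-logarithmic (NSL) terms $\alpha_s^nL^{n-1}$. To our knowledge this is the first NSL result for the correlation between successive branching planes. The new coefficients are in Eq. (15) and the resummation is in Eq. (16).

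We take as inputs the collinear factorisation of energy correlators [5,11], the known branching amplitudes [12,13], and the two-loop evolution kernels [14–16]. Section 2 collects the amplitudes, section 3 derives the result, and section 4 discusses checks and consequences. The integrals are in two appendices.

Throughout, $T_R=1/2$, $\bar x=1-x$, $\zeta_2=\pi^2/6$, and
$$\hat\alpha=\frac{\alpha_s}{2\pi},\qquad b=C_A-n_f,\qquad \beta_0=\frac{11C_A}{6}-\frac{n_f}{3},\qquad \beta_1=\frac{17C_A^2-5C_An_f-3C_Fn_f}{6}.$$

## 2 Collinear branching amplitudes

### 2.1 Tree level

Consider a branching into $n=2$ or $3$ partons with energy fractions $z_i$. We write their small angles as complex numbers $\theta_i$, and set $\theta_P=\sum z_i\theta_i$ and $\theta_{ij}=\theta_i-\theta_j$. Colour-ordered amplitudes $S$ are normalised so that the branching probability is a colour factor times
$$\hat\alpha^{n-1}|S|^2\,\delta\Big(1-\sum z_i\Big)\prod_i z_i\,dz_i\prod_{i<n}\frac{d^2\theta_{in}}{\pi}.\tag{1}$$

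Let $Z=\prod z_i$ and $\Pi=1/(\theta_{12}\cdots\theta_{n-1,n})$, and take the parent helicity to be negative. The MHV rules [12] give three types of amplitude, with numerators listed in Table 1:

- With one negative-helicity daughter, $S=f\,\Pi/Z$.
- With all daughters negative, $S=f\,\Pi^*/Z$.
- With two out of three negative, $S=T[V]/Z$.

In the last case,
$$T[V]=-\frac{V\,\Pi}{s\,\theta_{P1}\theta_{P3}}+\frac{\nu_3}{\theta_{12}^*\theta_{P3}}-\frac{\nu_1}{\theta^*_{23}\theta_{P1}},\qquad \nu_i=\left.\frac{\bar z_i^3\,V}{z_j^2z_l^2\,\theta_{jl}^4}\right|_{\theta_{Pi}=0},\tag{2}$$
where $s=\sum_{i<j}z_iz_j|\theta_{ij}|^2$ and $\{i,j,l\}=\{1,2,3\}$. The first term is the four-point MHV vertex. The other two are products of three-point vertices, and they cancel its spurious poles. Note that $T$ is linear in $V$.

| branching | $f$, other gluons $+$ | $f$, all $-$ | $V$, gluon $l$ also $-$ |
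|---|---|---|---|
| $g\to g_i^-+$ gluons | $z_i^2$ | $1$ | $z_i^2z_l^2\theta_{il}^4$ |
| $g\to q_i^-\bar q_j^+$ (+ gluon) | $z_i^{3/2}z_j^{1/2}$ | – | $z_i^{3/2}z_j^{1/2}z_l^2\theta_{il}^3\theta_{jl}$ |
| $q\to q_i^-+$ gluons | $z_i^{3/2}$ | $z_i^{1/2}$ | $z_i^{3/2}z_l^2\theta_{il}^3\theta_{Pl}$ |

*Table 1: Numerators of the amplitudes. Reversing all helicities conjugates $S$. Exchanging the two helicities of a $q\bar q$ pair brings a minus sign, as in table 1 of Ref. [4].*

There are three orderings for $n=3$, which we label by the middle parton. Each has colour weight $C_A/2$. For $g\to q\bar qg$ with the gluon in the middle, and for $q\to qgg$ with the quark in the middle, the weight is increased by $C_F-C_A$. The overall factors are $C_A$ for $g\to ggg$, $n_f/2$ for $g\to q\bar qg$, and $C_F$ for $q\to qgg$.

### 2.2 One loop

We need interferences in which one gluon has opposite helicities in the amplitude and its conjugate. We call this the flipped gluon. Take daughters with fractions $x$ and $y=1-x$, put $t=\ln xy$, and set $\mu$ equal to the parent energy times the opening angle.

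In the 't Hooft–Veltman scheme, the bare amplitudes of Ref. [13] multiply the tree-level interference by $1+\hat\alpha r$, with
$$r=C_Ar_0+\begin{cases}
b/(6xy)&g\to gg,\ \text{parent flipped},\\
(C_F-C_A)r_1+b\left(\frac{2}{3\epsilon}-\frac{2t}3+\frac{10}9\right)-\frac23C_A&g\to q\bar q,\ \text{parent flipped},\\
b\,x(x^2+y^2)/(6y)&g\to gg,\ \text{daughter }x\text{ flipped},\\
(C_F-C_A)r_2&q\to qg,\ \text{daughter }x\text{ flipped},
\end{cases}\tag{3}$$
$$\begin{aligned}
r_0&=-\epsilon^{-2}+2t/\epsilon-2t^2+2\ln x\ln y+2\zeta_2,\\
r_1&=-2\epsilon^{-2}+(2t-3)/\epsilon-t^2+3t+6\zeta_2-8,\\
r_2&=2\ln y/\epsilon-\ln^2y-2t\ln y-2\,\mathrm{Li}_2(x)-x/2 .
\end{aligned}$$
The $b$ terms for $g\to gg$ come from the rational one-loop amplitudes $\hat\alpha b/(6\theta_{12})$ for $+\to++$ and $\hat\alpha b\,\theta_{12}^*/(6\theta_{12}^2)$ for $-\to++$. Coupling renormalisation adds $-\beta_0/\epsilon$ to $r$.

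## 3 Collinear spin correlations at NSL accuracy

### 3.1 The observable and its factorisation

We use the EEEC of Ref. [4]. Each ordered triplet $(i,j,k)$ has weight $E_iE_jE_k/E^3$, with $E=Q/2$. The angles are $\theta_S=|\theta_{ij}|$ and $\theta_L=|\theta_{jk}|$, and $\Delta\psi$ is the angle between the $ij$ and $(ij)k$ planes. For $\theta_S\ll\theta_L\ll1$, up to power corrections,
$$\frac1{\sigma_{\rm tot}}\frac{d^3\Sigma}{d\ln\theta_S^2\,d\ln\theta_L^2\,d\Delta\psi}=\frac{a_0+a_2\cos2\Delta\psi}{2\pi}.\tag{4}$$
The SL terms of $a_2$ are $\alpha_s^2(\alpha_sL)^n$ and the NSL terms are $\alpha_s^3(\alpha_sL)^n$, where $L$ is the logarithm of either angle.

At leading power only a flipped gluon carries two units of transverse spin between the two angular scales. Collinear factorisation then gives [5,11]
$$a_2=\sum_{f=q,g}\int du\,u^3H_f(u;\mu)\int d\xi\,\xi^2K_f(\xi;uE\theta_L,\mu)\,J(\xi uE\theta_S,\mu).\tag{5}$$
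All three functions are $\overline{\rm MS}$-subtracted:

- $H_f$ is the spectrum of partons of flavour $f$ and energy $uE$.
- $K_f$ describes the *production* of the gluon. It is $\sum S(m^+)S^*(m^-)$ for a flipped daughter gluon $m$, summed over all other helicities including the parent's. It is integrated with Eq. (1) and the weight $\delta(\xi-z_m)\sum_{k\ne m}z_k\Delta_{mk}$.
- $J$ is the *analyser*. It is $\sum_hS(-\to h)S^*(+\to h)$ for a flipped parent gluon, integrated with the weight $\sum_{i\ne j}z_iz_j\Delta_{ij}$.

Here $\Delta_{ij}=(\theta_{ij}/\theta_{ij}^*)\,\delta(\ln|\theta_{ij}|^2-\ln\theta^2)$ fixes the measured angle $\theta$.

Define Mellin moments with $\int d\xi\,\xi^{N-1}$. The two-body amplitudes give the kernels $b\,xy$ for $J$ and $2C_fy/x$ for $K_f$, with $C_q=C_F$ and $C_g=C_A$. The first-order coefficients are therefore
$$J_1=\frac b{15},\qquad K_{f,1}(N)=\frac{4C_f}{N(N^2-1)},\qquad K_{f,1}(3)=\frac{C_f}6 .\tag{6}$$

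The flipped gluon does not mix with other partons. Its one-loop kernel is $2C_A\xi/(1-\xi)_++\beta_0\delta(1-\xi)$, with moments $P_\perp^{(0)}(N)$. Since Eq. (5) is independent of $\mu$,
$$J(p,\mu)=\hat\alpha J_1+\hat\alpha^2\Big(J_2-\kappa_J\ln\frac{p^2}{\mu^2}\Big),\qquad K_f(3;p,\mu)=\hat\alpha K_{f,1}+\hat\alpha^2\Big(K_{f,2}-\kappa_f\ln\frac{p^2}{\mu^2}\Big),$$
$$\kappa_J=\big[\beta_0+P_\perp^{(0)}(3)\big]J_1,\qquad \kappa_f=\sum_{f'}K_{f',1}P^{(0)}_{f'f}(4)+\big[\beta_0-P_\perp^{(0)}(3)\big]K_{f,1}.\tag{7}$$
Here $P_{f'f}$ are the unpolarised time-like kernels. It remains to compute $J_2$ and $K_{f,2}$, for which we set $\mu=p$.

### 3.2 Real emission

Call the measured partons $m$ and $k$, and the unobserved one $o$. Give them fractions $x,y,z$, and rescale their angles to $0,1,w$. For the ordering with parton $i$ in the middle, define
$$A_i[V]=\int\frac{d^2w}\pi\,\Pi_iT_i[V],\qquad B_i[V]=\int\frac{d^2w}\pi\,\Pi_i^*T_i[V].\tag{8}$$
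Both are real, by symmetry under $w\to w^*$. Below, $\int$ without a measure means $\int dx\,dy$ over $x+y+z=1$.

**Analyser.** Only final states with one or two negative helicities contribute, and parity makes the two sets equal. By Table 1 the interference is $2\Pi\,T[U]$. For three gluons, and for a quark pair plus gluon $j$, the numerators are
$$U_g=1+w^4+(w-1)^4,\qquad U_j=-\theta_{ij}\theta_{lj}(\theta_{ij}^2+\theta_{lj}^2).$$
Since $U_m+U_k+U_o=-U_g$, the real contribution to $J_2$ is
$$bC_AI_1+2n_f(C_F-C_A)I_2,\qquad I_1=\int x^2y^2z\sum_iA_i[U_g],\qquad I_2=\int x^2y^2z\sum_iA_i[U_i].\tag{9}$$

**Production.** Flipping $m$ changes the number of negative helicities from two to three, or from one to two. For each parent helicity the interference is thus $\Pi\,(T[V]+T[W]^*)/Z^2$. For a quark parent, with the final quark being $k$ or $o$, Table 1 gives
$$\begin{aligned}V_k&=y^2z^2(1-w)^3(y-\bar zw),& W_k&=x^2y^3(y+zw),\\ V_o&=y^2z^2(w-1)^3(zw-\bar y),& W_o&=x^2z^3w^3(y+zw).\end{aligned}$$
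For $g\to gq\bar q$ it gives $V=0$ and $W_{q\bar q}=x^2yzw(y^2+z^2w^2)$. For $g\to ggg$ it gives $V=V_k+V_o$ and $W=W_k+W_o-W_{q\bar q}$. Including colour, the real contributions are
$$\begin{aligned}K_{q,2}:&\quad C_FC_AI_3+2C_F(C_F-C_A)I_4,\\ K_{g,2}:&\quad C_A^2I_3-bC_AI_5+2n_f(C_F-C_A)I_6,\end{aligned}\tag{10}$$
with
$$\begin{aligned}I_3&=\int\frac xz\sum_i\big(A_i[V_k+V_o]+B_i[W_k+W_o]\big),& I_5&=\int\frac xz\sum_iB_i[W_{q\bar q}],\\ I_4&=\int\frac xz\sum_{i=k,o}\big(A_i[V_i]+B_i[W_i]\big),& I_6&=\int\frac xzB_m[W_{q\bar q}].\end{aligned}$$

Appendix A evaluates Eq. (8) for an arbitrary quartic $V(w)$. It uses the region $|w|<\Lambda$, with discs of radius $\delta$ removed around $w=0$ and $w=1$. The cutoffs appear through $L_\infty=\ln\Lambda^2$ and $L_0,L_1=-\ln\delta^2$. We also impose $z>\eta$ and write $\chi=\ln\eta$.

### 3.3 Singular regions

We now restore the excluded regions in $4-2\epsilon$ dimensions, where the measure (1) acquires a factor $Z^{-2\epsilon}$.

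**Collinear regions.** Each disc gives $-\epsilon^{-1}(k_t^2/\mu^2)^{-\epsilon}$ times a splitting kernel and the $d$-dimensional Born term. The region $|w|>\Lambda$ gives the same form with the opposite sign. The values of $k_t/\mu$ are $xz\delta/\bar y$, $yz\delta/\bar x$ and $z\bar z\Lambda$. Apart from poles, adding these regions amounts to the replacements
$$L_0\to2\ln\frac{xz}{\bar y},\qquad L_1\to2\ln\frac{yz}{\bar x},\qquad L_\infty\to-2\ln z\bar z .\tag{11}$$

The $O(\epsilon)$ parts of the kernels also give finite terms. These parts are $-\epsilon C_F\bar\xi$ for $q\to q(\xi)g$, and $-\epsilon\,\xi\bar\xi$ per flavour for $g\to q\bar q$. The unpolarised and flipped $g\to gg$ kernels have none. This has two effects:

- A disc around an energy-weighted parton adds $C_F/2$ times the Born term for a quark, and $n_f/6$ times the Born term for a gluon.
- The region $|w|>\Lambda$, weighted with $\xi^3$, adds $-\frac16C_F(C_F/20+C_A/5)$ to $K_{q,2}$ and $-C_Fn_f/90$ to $K_{g,2}$.

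**Soft region.** For $z<\eta$ the eikonal approximation applies. Dipoles joining $m$ or $k$ to the rest of the event give scaleless integrals. The $mk$ dipole has an angular integral $-2/\epsilon+O(\epsilon^2)$, so it gives $c\,\eta^{-2\epsilon}/\epsilon^2$ times the Born term. The colour factor is $c=2C_F-C_A$ for a $q\bar q$ pair and $c=C_A$ otherwise. The finite part is $2c\chi^2$.

**Poles.** Let $\gamma_q=3C_F/2$ and $\gamma_g=\beta_0$. A disc around an energy-weighted parton of flavour $f$ and Born fraction $y$ has the pole $[\gamma_f+2C_f(\chi-\ln y)]/\epsilon$. Adding the soft and virtual poles leaves, relative to the Born term,
$$J:\ \frac{\beta_0+2C_A\chi}{\epsilon},\qquad K_f:\ \frac{\gamma_f+2C_f\chi}{\epsilon}-\frac{\beta_0+2C_A(\chi-\ln x)}{\epsilon}.\tag{12}$$
These are exactly the $z<\eta$ parts of the evolution kernels. The $z>\eta$ parts come from $|w|>\Lambda$ and, for $K_f$, from the disc around the flipped gluon. The $\overline{\rm MS}$ counterterms therefore remove all poles.

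### 3.4 The two-loop coefficients

After the replacements (11), appendix B gives
$$\begin{aligned}15I_1&=\tfrac{653}{100}-4\zeta_2-2\chi^2,& 30I_2&=-\tfrac{15983}{900}+8\zeta_2+4\chi^2,& 12I_3&=\tfrac{2369}{72}-8\zeta_2-4\chi^2,\\ 12I_4&=-\tfrac{31831}{3600},& 12I_5&=-\tfrac{3707}{1800},& 12I_6&=\tfrac{2503}{3600}.\end{aligned}\tag{13}$$

The finite virtual terms are averaged with the normalised Born weights, $30x^2y^2$ for $J$ and $12xy^2$ for $K_f$:
$$\begin{aligned}&\langle r_0\rangle_J=4\zeta_2-\tfrac{2239}{300},\quad\langle r_1\rangle_J=8\zeta_2-\tfrac{8329}{450},\quad\big\langle\tfrac{10}9-\tfrac{2t}3\big\rangle_J=\tfrac{97}{45},\quad\big\langle\tfrac1{6xy}\big\rangle_J=\tfrac56,\\ &\langle r_0\rangle_K=4\zeta_2-\tfrac{25}3,\quad\langle r_2\rangle_K=-\tfrac{631}{180},\quad\big\langle\tfrac{x(x^2+y^2)}{6y}\big\rangle_K=\tfrac1{10}.\end{aligned}$$

In $J_1$ the $gg$ and $q\bar q$ channels have weights $C_A$ and $-n_f$. Their $O(\epsilon)$ terms combine with the constant $-2C_A/3$ of Eq. (3) into
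$$C_A\,\frac{n_f}3-n_f\Big(C_F-\frac{2C_A}3\Big)=-n_f(C_F-C_A).$$
Define $Y=6I_3+\langle r_0\rangle_K+2\chi^2=1169/144$. Collecting all terms,
$$\begin{aligned}15J_2&=bC_A\big(15I_1+\langle r_0\rangle_J+2\chi^2+\tfrac56\big)-n_f(C_F-C_A)\big(\langle r_1\rangle_J-30I_2+4\chi^2+1\big)-\tfrac{97}{45}bn_f,\\ 6K_{q,2}/C_F&=C_AY+(C_F-C_A)\big(12I_4+\langle r_2\rangle_K\big)+\tfrac9{20}C_F-\tfrac15C_A,\\ 6K_{g,2}&=C_A^2Y+bC_A\big(\tfrac1{10}-6I_5\big)+12n_f(C_F-C_A)I_6+n_f\big(\tfrac16C_A-\tfrac1{15}C_F\big).\end{aligned}\tag{14}$$
Both $\chi$ and $\zeta_2$ cancel, leaving
$$\boxed{\begin{aligned}J_2&=\frac1{15}\left[\frac{n_f(C_A-C_F)}4-(C_A-n_f)\left(\frac{C_A}{10}+\frac{97\,n_f}{45}\right)\right],\\ K_{q,2}&=\frac{C_F}6\left[\frac{18239}{900}C_A-\frac{4759}{400}C_F\right],\\ K_{g,2}&=\frac16\left[\frac{8323}{900}C_A^2-\frac{199}{120}C_An_f+\frac{2263}{3600}C_Fn_f\right].\end{aligned}}\tag{15}$$

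### 3.5 Resummation

We evaluate $K_f$ at $\mu=E\theta_L$ and $J$ at $\mu=E\theta_S$, with couplings $\hat\alpha_L$ and $\hat\alpha_S$. The flipped gluon evolves between these scales with
$$R(N)=\left(\frac{\hat\alpha_S}{\hat\alpha_L}\right)^{P^{(0)}_\perp(N)/\beta_0}\left[1+(\hat\alpha_S-\hat\alpha_L)\left(\frac{P_\perp^{(1)}(N)}{\beta_0}-\frac{\beta_1P_\perp^{(0)}(N)}{\beta_0^2}\right)\right].$$
The only logarithms left in $J$ and $K_f$ are those of energy fractions, and they become derivatives of Mellin moments. Equation (5) then gives, at NSL accuracy,
$$\boxed{a_2=\hat\alpha_S\hat\alpha_L\big[J_1+\hat\alpha_S(J_2-2\kappa_J\partial_N)\big]\Big\{R(N)\sum_f\big[K_{f,1}(N)+\hat\alpha_L(K_{f,2}-2\kappa_f\partial_M)\big]H_f(M;E\theta_L)\Big|_{M=N+1}\Big\}_{N=3}}\tag{16}$$
The derivatives are needed only for the SL forms of the functions they act on. Dropping the NSL terms recovers the resummation of Ref. [5].

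The remaining ingredients are known. The spectrum obeys $dH/d\ln\mu^2=-(\hat\alpha P^{(0)}+\hat\alpha^2P^{(1)})H$, with the time-like singlet kernels of Ref. [16]. For $\gamma^*\to q\bar q$, the one-loop coefficient functions [17], normalised to $\sigma_{\rm tot}$, have moments
$$H_q(4;Q)=2+\tfrac{10109}{600}C_F\hat\alpha,\qquad H_g(4;Q)=-\tfrac{547}{300}C_F\hat\alpha .$$

The third moment of Vogelsang's space-like two-loop kernel for linearly polarised gluons [14] is
$$C_A^2\big(\tfrac{3347}{540}-\tfrac{22}3\zeta_2+2\zeta_3\big)+\tfrac{767}{540}C_An_f-\tfrac35C_Fn_f.$$
The reciprocity relation for twist-two operators that do not mix [15] converts it to the time-like kernel by adding $2P_\perp^{(0)}\partial_NP_\perp^{(0)}$. Hence
$$P_\perp^{(0)}(3)=-\tfrac{11}6C_A-\tfrac13n_f,\qquad P_\perp^{(1)}(3)=C_A^2\big(2\zeta_3-\tfrac{227}{60}\big)+C_An_f\big(\tfrac43\zeta_2-\tfrac{71}{180}\big)-\tfrac35C_Fn_f .$$

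## 4 Validation and phenomenological remarks

### 4.1 Analytic checks

We have not compared Eq. (15) with an independent numerical calculation. It passes the following analytic checks.

**Singularities.** The poles in Eq. (12) are those predicted by Eq. (5), in every colour structure. The $\chi^2$ and $\chi$ terms cancel in Eq. (14).

**Soft limits.** When a measured gluon is soft, the integrand is an eikonal factor that can be integrated directly. For production in $g\to ggg$, this gives $A_i+B_i$ for $i=m,k,o$ as
$$x\to0:\ (1+y^4+z^4)\,\{L_\infty-1,\ L_\infty+L_1,\ L_1-1\},\qquad y\to0:\ 2z^2\,\{0,\ L_1-1,\ L_1-1\}.$$
The formulas of appendix A reproduce these limits. This tests their rational terms, which the poles do not constrain.

**Supersymmetry.** For $C_F=C_A=n_f$ the theory is $\mathcal N=1$ super Yang–Mills. The two gluon helicities then belong to different supermultiplets, and energy flow cannot connect them, so $J$ must vanish. Equation (15) has this property. It requires the $O(\epsilon)$ terms of section 3.3 to cancel against the one-loop constants of Eq. (3).

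### 4.2 Phenomenological remarks

First, the correction is sizeable. Let $L_{S,L}=\ln(\theta_{S,L}^2/4)$. Expanding Eq. (16) for $\gamma^*\to q\bar q$ in $\hat\alpha=\hat\alpha(Q)$ gives
$$\begin{aligned}a_2=\frac{C_F\hat\alpha^2}{45}\Big\{b+\hat\alpha\Big[&b\Big(\big(\tfrac{157}{60}C_F-\tfrac{121}{30}C_A\big)L_L+\tfrac23n_fL_S-\tfrac{521}{150}C_F+\tfrac{34657}{1800}C_A-\tfrac{18}5n_f\Big)\\&+\tfrac14n_f(C_A-C_F)\Big]\Big\}+O(\hat\alpha^4).\end{aligned}\tag{17}$$
For $n_f=5$ this is
$$a_2\simeq-\tfrac8{135}\hat\alpha^2\,\big[1+\hat\alpha\,(34.1-8.6L_L+3.3L_S)\big].$$
At the coupling $\alpha_s=0.0868$ used in Ref. [4], the new constant is 47% of the leading term. Its size depends on the choice of scales, and the transverse momenta of both branchings lie well below $E\theta$.

Second, Ref. [4] stressed the cancellation between $g\to gg$ and $g\to q\bar q$. For $n_f=C_A=3$ it is complete at SL accuracy, because $J_1=0$. Equation (15) shows that it fails at the next order, where $J_2=1/12$. The leading modulation is then
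$$a_2=\frac{\hat\alpha_S^2\hat\alpha_L}{72}\,R(3)\sum_fC_fH_f(4;E\theta_L)>0,\tag{18}$$
which starts as $\hat\alpha^3/27$ for $\gamma^*\to q\bar q$. With three flavours the two planes therefore tend to align, whereas with five they tend to be perpendicular.

Finally, Eq. (15) is independent of the hard process. Applying Eq. (16) to $H\to gg$ or to hadron-collider jets requires only the corresponding unpolarised spectrum $H_f$. The analyser $J_2$ also enters inter-jet correlations and the polarised correlators of Ref. [9].

## 5 Conclusions

We have extended the resummation of the EEEC spin correlation from $\alpha_s^nL^n$ to $\alpha_s^nL^{n-1}$, at full colour. The calculation is tractable because a helicity flip always pairs the complicated three-body amplitude with a Parke–Taylor factor. The angular integral then reduces to residues.

Our result concerns $a_2$ normalised to the total cross section. We have not computed the spin-independent coefficient $a_0$ at this order, nor the Lund-declustering observables of Ref. [4], and we have not constructed a shower. Equation (16) gives the target that a shower with triple-collinear and one-loop spin effects should reproduce.

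## A The angular integrals

For $V(w)=\sum_{n\le4}v_nw^n$, Eq. (2) gives
$$\nu_m=\frac{z^2V(-y/z)}{y^2\bar x},\qquad\nu_k=\frac{z^2V(\bar y/z)}{x^2\bar y},\qquad\nu_o=\frac{\bar z^3V(y/\bar z)}{x^2y^2}.$$
We also define
$$n_0=\frac{V(0)}{y^2\bar y^2},\qquad n_1=\frac{V(1)}{x^2\bar x^2},\qquad n_\infty=\frac{v_4}{z^2\bar z^2},$$
$$\ell_x=\ln\frac{\bar y\bar z}x,\quad\ell_y=\ln\frac{\bar x\bar z}y,\quad\ell_z=\ln\frac{\bar x\bar y}z,\quad\lambda_x=\ell_z-\ell_x,\quad\lambda_y=\ell_z-\ell_y .$$
The *mirror* of an expression is obtained by $x\leftrightarrow y$ and $V(w)\to V(1-w)$. This exchanges $m\leftrightarrow k$, $n_0\leftrightarrow n_1$ and $L_0\leftrightarrow L_1$. The results are
$$\begin{aligned}
A_m={}&n_\infty(L_\infty+\ell_x+\ell_y-\ell_z)+\frac{\nu_k}{\bar y}(L_0+\lambda_y)+\Big[V'(0)+V(0)\Big(\frac z{\bar y}+\frac{2\bar z}y\Big)\Big]\frac{\ell_x}{zy^2\bar y}-n_0-\frac{\nu_o}{\bar z},\\
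A_o={}&\frac{\nu_k}{\bar y}\Big(L_0-\frac zx\lambda_y\Big)+\Big[V'(0)+V(0)\Big(2+\frac{\bar z-z}y+\frac z{\bar y}\Big)\Big]\frac{\ell_x}{zy^2\bar y}-n_0+\text{mirror},\\
B_m={}&\Big[n_0+\frac{v_3+v_4(2\bar y/z+y/\bar z)}{yz^2\bar z}\Big]\ell_x+n_0(L_0+\lambda_y)+\frac{\nu_o}{\bar z}(L_\infty-\lambda_y)-n_\infty-\frac{\nu_k}{\bar y},\\
B_o={}&\Big[n_0+\frac{v_4}{yz^3}\Big]\ell_x+n_0(L_0+\lambda_y)-\frac{n_1\bar x}y\ell_z+\frac{\nu_m}z(\lambda_x-\lambda_y)-\frac{\nu_k}{\bar y}+\text{mirror}.
\end{aligned}\tag{19}$$
$A_k$ and $B_k$ are the mirrors of $A_m$ and $B_m$.

To derive these we use Stokes' theorem, as is done for double cuts of loop amplitudes [18]. For rational $g(w)$ with poles $c$,
$$\int\frac{d^2w}\pi\,g\,\partial_{w^*}\Phi=\oint_{|w|=\Lambda}\frac{dw}{2\pi i}\,g\,\Phi-\sum_c\operatorname*{Res}_{w=c}\big[g(w)\,\Phi(w,c^*)\big].$$
We have $\theta_{Pm}=y+zw$, $\theta_{Pk}=zw-\bar y$ and $\theta_{Po}=y-\bar zw$. Every term containing $1/s$ takes the required form through one of
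$$\frac1s=-\frac{\partial_{w^*}\ln s}{z\,\theta_{Po}},\qquad\frac1{s\,w^*}=-\frac{\partial_{w^*}\ln(|w|^2/s)}{y\,\theta_{Pk}},$$
or the mirror of the second. The poles and the values of $s$ there are:

| $w$ | $0$ | $1$ | $-y/z$ | $\bar y/z$ | $y/\bar z$ |
|---|---|---|---|---|---|
| $s$ | $y\bar y$ | $x\bar x$ | $y\bar x/z$ | $x\bar y/z$ | $xy/\bar z$ |

The terms proportional to $\nu_i$ follow, by partial fractions and differentiation, from two integrals with real $c\ne c'$:
$$\int\frac{d^2w}{\pi(w-c)(w-c')}=-1,\qquad\int\frac{d^2w}{\pi(w-c)(w^*-c')}=\ln\frac{\Lambda^2}{(c-c')^2}.$$
For $c=c'$ the second integral is $\ln(\Lambda^2/\delta^2)$.

As an example, consider $B_m$. Here $\Pi_m=-1/w$ and
$$T_m=\frac V{s\,w\,\theta_{Pk}\theta_{Po}}+\frac{\nu_o}{\theta_{Po}}+\frac{\nu_k}{w^*\theta_{Pk}}.$$
The first term has $\Phi=\ln(|w|^2/s)$ and $g=V/(y\,w\,\theta_{Pk}^2\theta_{Po})$. At large $w$, $g=g_0+g_1/w+\dots$, with $g_1=-[v_3+v_4(2\bar y/z+y/\bar z)]/(yz^2\bar z)$. The contributions are:

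- At $w=0$, $g$ has residue $n_0$ and $\Phi=-L_0-\ln y\bar y$.
- At $\theta_{Po}=0$, the residue is $-\nu_o/\bar z$ and $\Phi=\ln[y/(x\bar z)]$.
- At the double pole $\theta_{Pk}=0$, $\partial_w\Phi$ vanishes. The residue is $g_1-n_0+\nu_o/\bar z$ and $\Phi=\ln[\bar y/(xz)]$.
- The large circle gives $-g_1\ln z\bar z-n_\infty$.

The other two terms of $T_m$ give $(\nu_o/\bar z)[L_\infty+2\ln(\bar z/y)]-\nu_k/\bar y$. The sum is $B_m$ in Eq. (19).

## B The momentum-fraction integrals

We insert the numerators of section 3.2 into Eq. (19) and apply Eq. (11). With $\ell=\ln xyz$, one then has $L_\infty+\ell_x+\ell_y-\ell_z=-\ell$ and $L_0+\lambda_y+\ell_x=\ell$.

In each term, take the barred variable in the denominator as $r$, and write its two constituent fractions as $r\tau$ and $r\bar\tau$. With $h_n=\sum_{j\le n}1/j$ and $h^{(2)}_n=\sum_{j\le n}1/j^2$, the integrals that are not products of beta-function derivatives reduce to
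$$D(p,q)\equiv-\int_0^1\!dr\,d\tau\,r^{p-1}\tau^{q-1}\ln(1-r\tau)=\frac{h_p/p-h_q/q}{q-p},\qquad D(p,p)=\frac{h_p/p+h_p^{(2)}-\zeta_2}p,$$
$$\int x^pz^q\,\frac{\ell_x}y=\frac{p!\,q!}{(p+q+1)!}\big(h^{(2)}_{p+q+1}-h_p^{(2)}\big),\qquad \int_0^1\frac{d\tau}{\tau}\ln(1-r\tau)=-\mathrm{Li}_2(r),$$
and their analogues with the fractions permuted. For example,
$$\int\frac{x^3\ell_x}{\bar z}=\frac1{64}-D(4,1)+3D(4,2)-3D(4,3)+D(4,4)=\frac{239}{576}-\frac{\zeta_2}4 .$$

The tables list every term of each integrand. For $I_1$ and $I_2$ we have used the $x\leftrightarrow y$ symmetry to combine mirror terms, and we write $G=(x^2+xz+z^2)^2$. Summing the right-hand columns gives Eq. (13).

| terms of $I_1/4$ | $60\int$ |
|---|---|
| $-x^2y^2\ell/(z\bar z^2)$ | $\chi^2-\frac{47}{15}\chi+4\zeta_2-\frac{716}{45}$ |
| $2y^2GL_0/(z\bar y^2)$ | $-4\chi^2-8\zeta_2+\frac{5387}{225}$ |
| $y^2(x-z)G\lambda_y/(xz\bar y^2)$ | $\chi^2+\frac{47}{15}\chi+120\zeta_2-\frac{177461}{900}$ |
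| $x^2[(3-4z)/y-2x/\bar y]\,\ell_x/\bar y$ | $\frac{1810}9-120\zeta_2$ |
| $-2x^2z/\bar y^2-z(x^2+xy+y^2)^2/\bar z^2$ | $-\frac{163}{30}$ |

| terms of $I_2/2$ | $60\int$ |
|---|---|
| $-y^2(x^3+z^3+\bar y^3)L_0/(z\bar y)$ | $4\chi^2+8\zeta_2-\frac{4502}{225}$ |
| $y^2(x-z)\lambda_y$ | $\frac34$ |
| $yz(y^2+\bar z^2)/\bar z$ | $\frac32$ |

| terms of $I_3$ | $12\int$ |
|---|---|
| $-2xy^2\ell/(z\bar z^2)$ | $\chi^2-\frac{10}3\chi+4\zeta_2-\frac{27}2$ |
| $xy^2(z^3+\bar z^3)(2L_\infty-\lambda_x-\lambda_y)/(z\bar z^2)$ | $\chi^2-\frac{10}3\chi+8\zeta_2-27$ |
| $2x^3y^2(L_0+\ell)/(z\bar y^2)$ | $-3\chi^2+\frac{10}3\chi-8\zeta_2+\frac{1259}{24}$ |
| $x^2y^2(x-z)\lambda_y/(z\bar y^2)$ | $\frac12\chi^2+\frac53\chi-46\zeta_2+\frac{5417}{72}$ |
| $x\bar x^2[2L_1/z+(1/z-1/y)\lambda_x]$ | $-\frac32\chi^2+\frac53\chi-4\zeta_2+\frac{19}8$ |
| $2x(y^3+z^3)\ell/(z\bar x)$ | $-\chi^2+\frac{10}3\chi-4\zeta_2+\frac{1325}{72}$ |
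| $x[(3-4z)/y+2z/\bar y-6]\,\ell_x/\bar y$ | $46\zeta_2-76$ |
| $x^3[2\bar y/(y\bar z)+1/\bar z^2+1/y]\,\ell_x$ | $10\zeta_2-\frac{2255}{144}$ |
| $x^2[(y-2z)/\bar z+xz/\bar z^2+1]\,\ell_y$ | $\frac{1687}{72}-14\zeta_2$ |
| $-x[(y^3+z^3)/y+xy^2/\bar y]\,\ell_z/z$ | $-\chi^2-\frac{10}3\chi+6\zeta_2-\frac{1705}{144}$ |
| $x(y^3+\bar y^3)(\lambda_y-\lambda_x)/\bar y$ | $9-6\zeta_2$ |
| $-2xz[(1+y^3+\bar y^3)/\bar y^2+2x^2/\bar z^2]$ | $-4$ |

| terms of $I_4$ | $12\int$ |
|---|---|
| $-xy^2\ell/(z\bar z)$ | $\frac12\chi^2-\frac53\chi+2\zeta_2-\frac{293}{36}$ |
| $xy^2\bar z(L_\infty-\lambda_x)/z$ | $\frac12\chi^2-\frac53\chi+2\zeta_2-\frac{6131}{600}$ |
| $x(y^3+z^3)\ell/(z\bar x)$ | $-\frac12\chi^2+\frac53\chi-2\zeta_2+\frac{1325}{144}$ |
| $x\bar x[\bar xL_1/z+(y/z-z/y)\lambda_x]$ | $-\frac12\chi^2+\frac53\chi-2\zeta_2+\frac{67}{36}$ |
| $x(x-z+x^2)\ell_x/y-xz^2\ell_z/y+x^2\ell_y$ | $\frac{35}{72}$ |
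| $x\bar y^2(\lambda_y-\lambda_x)-xz(\bar y+1/\bar y)$ | $-\frac{61}{30}$ |

| terms of $I_5$ | $12\int$ |
|---|---|
| $x^2(x\ell_x-y\ell_y)/\bar z$ | $-\frac1{24}$ |
| $2xy(y^2+z^2)\ell/\bar x^2$ | $-\frac{53}{18}$ |
| $-x(y^2+z^2)\ell_z/\bar x$ | $\frac{229}{18}-8\zeta_2$ |
| $xy^2(z^2+\bar z^2)(2L_\infty-\lambda_x-\lambda_y)/\bar z$ | $\frac{1379}{900}$ |
| $xy(2x^2y/\bar x+y^2+\bar y^2)(\lambda_y-\lambda_x)$ | $8\zeta_2-\frac{475}{36}$ |
| $4x^3y^2z/\bar x^2-2xyz(y^2+\bar y^2)/\bar y$ | $-\frac2{15}$ |

| terms of $I_6$ | $12\int$ |
|---|---|
| $x^3\ell_x/\bar z$ | $\frac{239}{48}-3\zeta_2$ |
| $xy^2(z^2+\bar z^2)(L_\infty-\lambda_y)/\bar z$ | $3\zeta_2-\frac{7531}{1800}$ |
| $-xyz(y^2+\bar y^2)/\bar y$ | $-\frac1{10}$ |
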